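\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pll}{\mathbin{\|}}
\newcommand{\eps}{\varepsilon}

\allowdisplaybreaks

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Kazhdan--Lusztig polynomials of cotransversal matroids count labeled forests}\\

{\small
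\begin{quote}
\noindent {\em Abstract.}
The Kazhdan--Lusztig polynomial of a matroid has non-negative coefficients, but combinatorial interpretations of these coefficients are known only for special families. We give one for every cotransversal matroid: the coefficients count depth-first search forests in a bipartite graph, labeled by integers that satisfy triangle inequalities. Cotransversal matroids include all lattice path matroids and all Schubert matroids, so they span the valuative group of matroids. We also interpret the Kazhdan--Lusztig polynomial of every series-parallel matroid, the $Z$-polynomial of every gammoid, and the leading Kazhdan--Lusztig coefficient of every gammoid of odd rank. The last two results apply in particular to all transversal matroids and all positroids. The proofs use no Hodge theory.
\end{quote} }

\noindent \emph{AMS Classification 2020:} 05B35, 05A15, 52B40

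\section{Introduction}

Elias, Proudfoot, and Wakefield \cite{EPW} attached to each matroid $M$ its {\bf Kazhdan--Lusztig polynomial} $P_M(t)$. Braden, Huh, Matherne, Proudfoot, and Wang \cite{BHMPW} proved that its coefficients are non-negative by developing a Hodge theory for matroids. Their proof does not say what the coefficients count, and this remains a central open problem in the subject. Answers are known for uniform and sparse paving matroids \cite{LNR}, thagomizer matroids \cite{Gedeon}, Dowling geometries \cite{FL-Dowling}, and certain dense subsets of finite projective geometries \cite{CL}, and there are explicit formulas for fans, wheels, and whirls \cite{LXY}. For the matroid $B_n$ of the complete graph on $n$ vertices, the answer is due to Ferroni and Larson.

\begin{theorem}{\em\cite[Theorem 1.1]{FL}}\label{FL theorem}
The number of simple matroids of rank $n-1-i$ on $\{1,\ldots,n-1\}$ whose connected components are series-parallel is the coefficient of $t^i$ in $P_{B_n}(t)$.
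\end{theorem}

Starting from Theorem \ref{FL theorem}, Gao, Proudfoot, Yang, and Zhang \cite{GPYZ} completed the computation of the leading coefficients of $P_{B_n}(t)$ by counting tree-like graphs, and Proudfoot, Xu, and Young \cite{PXY-enum} found formulas for the other coefficients. In this paper, series-parallel matroids have a different role. We use them as building blocks, and obtain an interpretation for one of the large classical classes of matroids.

A {\bf system} is a simple bipartite graph $\Gamma$ whose vertices are divided into a set $V$ of {\bf variables} and a set $S$ of {\bf equations}, and which has a matching that covers $S$. Let $M(\Gamma)$ be the matroid on $V$ whose bases are the sets of variables left uncovered by such matchings. It has rank $|V|-|S|$, and it is realized by the solution space of a generic homogeneous linear system with support $\Gamma$. The matroids $M(\Gamma)$ are precisely the {\bf cotransversal matroids}, which are also known as strict gammoids \cite{IP}. They include uniform matroids, fans, whirls, thagomizer matroids, and all lattice path matroids \cite{BdMN}.

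Fix total orders on $V$ and on $S$. A {\bf search} of $\Gamma$ is the following variant of depth-first search. As long as there is an unvisited variable, we declare the smallest one to be a root and visit it. To visit a vertex $w$, we examine the edges at $w$ in the order of their other endpoints, skipping any edge that has already been examined.
\begin{itemize}
\item If $w$ is an equation, the edge must be kept. If $w$ is a variable, we may either keep it or discard it.
\item If the edge is kept and its other endpoint has already been visited, the search fails. If the edge is kept and its other endpoint is unvisited, that endpoint becomes a child of $w$ and is visited at once.
\end{itemize}
When a search does not fail and visits every equation, the kept edges form a rooted spanning forest of $\Gamma$, which we call a {\bf search forest}. Different searches produce different forests.

A triple of integers $(a,b,c)$ is {\bf admissible} if $|a-b|\leq c\leq a+b$; this forces $a,b,c\geq 0$. Let $F$ be a search forest, and let $c$ be a function from its non-root vertices to $\N$. For a vertex $w$, let $\out(w)$ be the value of $c$ on the last child of $w$, or $0$ if $w$ has no children. For a non-root vertex $w$, let $b(w)$ be the value of $c$ on the preceding sibling of $w$, or $0$ if there is none. Finally, put
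$$a(w):=\begin{cases}\out(w)+1 & \text{if $w$ is a variable,}\\ \out(w)-1 & \text{if $w$ is an equation.}\end{cases}$$
We call $c$ a {\bf labeling} of $F$ if the following conditions hold.
\begin{enumerate}[(L1)]
\item The triple $(a(w),b(w),c(w))$ is admissible for every non-root vertex $w$.
\item If $v$ is the last child of an equation and $c(v)=1$, then $a(v)\neq b(v)$.
\item Every root $\rho$ has $\out(\rho)=0$.
\end{enumerate}
The {\bf weight} of $c$ is the following sum over the non-root vertices:
$$\wt(c):=\sum_{w}\left\lfloor\frac{a(w)+b(w)-c(w)}{2}\right\rfloor.$$
We can now state the main theorem.

\begin{theorem}\label{main}
For any system $\Gamma$ and any $i\geq 0$, the coefficient of $t^i$ in $P_{M(\Gamma)}(t)$ is the number of pairs $(F,c)$, where $F$ is a search forest of $\Gamma$ and $c$ is a labeling of $F$ of weight $i$.
\end{theorem}

\begin{example}
Let $\Gamma$ be the complete bipartite graph with variables $1,\ldots,5$ and equations $s<s'$, so that $M(\Gamma)$ is uniform of rank $3$. By (L1), a forest with a childless equation has no labelings. The other search forests are indexed by pairs $1\leq k<j\leq 4$. The variables less than $k$ are isolated, $s'$ is a child of $k$ and has children $k+1,\ldots,j$, and $s$ is a child of $j$ and has children $j+1,\ldots,5$. The forest $(3,4)$ has one labeling, of weight $0$. The forests $(2,3)$ and $(2,4)$ have none. The forests $(1,2)$, $(1,3)$, and $(1,4)$ have $2$, $1$, and $2$ labelings, all of weight $1$. This gives $P_{M(\Gamma)}(t)=1+5t$.
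\end{example}

\begin{remark}
Whether a pair $(F,c)$ is counted by Theorem \ref{main} can be checked in polynomial time, so the coefficients are $\#\mathsf{P}$ functions of $\Gamma$. The numbers $a(w)+b(w)-c(w)$ add up to the rank of $M(\Gamma)$ minus the number of trees in $F$. Thus, in odd rank $2k+1$, the coefficient of $t^k$ counts labeled spanning trees in which all of these numbers are even.
\end{remark}

\begin{remark}
Schubert matroids are cotransversal, and the indicator function of any matroid base polytope is an integer combination of those of Schubert matroids \cite{DF}. Since $P_M(t)$ is valuative, Theorem \ref{main} therefore determines it for every matroid, although the resulting formula has signs in general.
\end{remark}

The count in Theorem \ref{main} cannot depend on the chosen orders. This has the following consequence.

\begin{corollary}\label{monotone}
If a system $\Gamma'$ is obtained from a system $\Gamma$ by deleting edges, then $P_{M(\Gamma)}(t)-P_{M(\Gamma')}(t)$ has non-negative coefficients.
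\end{corollary}

The proof of Theorem \ref{main} starts from a formula for series-parallel matroids, which need not be cotransversal. A {\bf network} $A$ is a rooted binary tree in which each internal node is marked either series or parallel. It describes a graph with two terminals, whose edges are the leaves of $A$, built by series and parallel composition. Let $\hat A$ be the cycle matroid of this graph together with one more edge $*$ joining the terminals. Every series-parallel matroid with at least two elements has this form \cite{Bry}.

A {\bf labeling} of $A$ assigns a non-negative integer to each node, so that the root and the leaves have label $1$, and so that each internal node with label $c$ and children labeled $a$ and $b$ obeys the following rule.
\begin{itemize}
\item At a series node, $(a,b,c)$ is admissible. The node has weight $\lfloor (a+b-c)/2\rfloor$.
\item At a parallel node, either $(a-1,b-1,c-1)$ is admissible or $a=b=c=0$. The node has weight $\lfloor (a+b-c-1)/2\rfloor$.
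\end{itemize}
The {\bf weight} of the labeling is the sum of the weights of the internal nodes.

\begin{theorem}\label{sp}
For any network $A$, the coefficient of $t^i$ in $P_{\hat A}(t)$ is the number of labelings of $A$ of weight $i$.
\end{theorem}

A {\bf gammoid} is a restriction of a cotransversal matroid. Gammoids are closed under minors and duality, and they include all transversal matroids and all positroids. Every gammoid can be written as $M(\Gamma)|E$ with $E\subset V$ spanning. (If $E$ does not span, extend a basis of $E$ to a basis of $M(\Gamma)$ and remove the added variables from $\Gamma$.) Call a search forest $F$ {\bf essential} for $E$ if
\begin{enumerate}[(E1)]
\item $F$ has a matching that covers $S\cup(V\setminus E)$, and each edge from an equation to its parent belongs to some such matching;
\item the matroid $M(F)|E$ is connected.
\end{enumerate}
We will see that $M(F)|E$ is then series-parallel. When $|E|\geq 2$, we fix a network $A_F$ with $\hat A_F\cong M(F)|E$.

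\begin{theorem}\label{gammoid}
Let $M=M(\Gamma)|E$ be a gammoid of rank $2k+1$, with $E$ spanning and $|E|\geq 2$. The coefficient of $t^k$ in $P_M(t)$ is the number of pairs consisting of an essential search forest $F$ and a labeling of $A_F$ of weight $k$.
\end{theorem}

These coefficients determine the {\bf $Z$-polynomial} $Z_M(t)$ of \cite{PXY} without any subtraction. In Section \ref{sec-gammoid} we assemble the pairs of Theorem \ref{gammoid} into objects that we call reductions, and prove the following.

\begin{corollary}\label{Z}
If $M$ is a loopless gammoid of rank $r$, then
$Z_M(t)=\sum_i\gamma_i\, t^i(1+t)^{r-2i}$,
where $\gamma_i$ is the number of reductions of $M$ of cost $i$.
\end{corollary}

\begin{remark}
We do not obtain the lower Kazhdan--Lusztig coefficients of an arbitrary gammoid, because the proof of Theorem \ref{main} uses the fact that every variable is an element of the matroid. The problem for general matroids also remains open. Note that $B_n$ is not a gammoid for $n\geq 4$, so our results and Theorem \ref{FL theorem} concern different matroids.
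\end{remark}

Section \ref{sec-sp} proves Theorem \ref{sp}. As in \cite{FL}, we verify the degree bound and the palindromicity that characterize $P_M(t)$. Section \ref{sec-partition} cuts the base polytope of $M(\Gamma)$ into half-open pieces indexed by search forests. This step builds on earlier ideas. Subdivisions into series-parallel pieces were studied by Speyer \cite{Speyer} and, for transversal matroids, by Fink and Rinc\'on \cite{FR}, and our search forests are a forest version of the Jaeger trees that K\'alm\'an and T\'othm\'er\'esz \cite{KT} used to dissect root polytopes. Ferroni and Schr\"oter \cite{FS} have used valuativity to compute Kazhdan--Lusztig polynomials of other classes of matroids. The key new point, established in Section \ref{sec-main}, is that each of our half-open pieces makes a manifestly non-negative contribution. Section \ref{sec-gammoid} treats gammoids.

\section{Two products and the proof of Theorem \ref{sp}}\label{sec-sp}

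In this section we compute $P_{\hat A}(t)$ by evaluating the network $A$ in a module with two multiplications. Throughout the paper, we set $P_M(t)=0$ when $M$ has a loop. We use the following standard facts \cite{EPW,PXY}. The empty matroid has $P_M(t)=1$, and every other matroid has $2\deg P_M(t)<\rk M$. The polynomial $P_M(t)$ is multiplicative under direct sums and is unchanged by adding parallel elements. Finally, the sum over all subsets of the ground set
$$Z_M(t):=\sum_X t^{\rk X}P_{M/X}(t)$$
satisfies $t^{\rk M}Z_M(t^{-1})=Z_M(t)$.

Let $K:=\Z[t,t^{-1}]$. Define rescaled Chebyshev polynomials $u_j\in K[x]$ by
$$u_{-1}=0,\qquad u_0=1,\qquad u_{j+1}=(x-1)u_j-tu_{j-1},$$
and put $o_j:=u_j+u_{j-1}$ for $j\geq 0$. Thus $o_0=1$ and $o_1=x$, and the $o_j$ obey the same recurrence as the $u_j$ for $j\geq 1$. Each of the two families is a $K$-basis of $K[x]$. For $g\in K[x]$, we write $g_j\in K$ for the coefficient of $o_j$ in $g$.

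\begin{lemma}\label{product}
For all $a,b\geq 0$, we have
$$o_ao_b=\sum_{c=|a-b|}^{a+b}t^{\lfloor (a+b-c)/2\rfloor}o_c.$$
\end{lemma}

\begin{proof}
The Clebsch--Gordan rule for Chebyshev polynomials says that $u_au_b=\sum_{i=0}^{\min(a,b)}t^iu_{a+b-2i}$. If $a\leq b$, it gives
$$u_ao_b=\sum_{i=0}^{a}t^io_{a+b-2i}\qquad\text{and}\qquad u_{a-1}o_b=\sum_{i=0}^{a-1}t^io_{a+b-1-2i}.$$
Adding these two equations proves the lemma.
\end{proof}

Define $K$-linear operators $U$ and $D$ by $Uo_j=o_{j+1}$, $Do_{j+1}=o_j$, and $Do_0=0$. Induction on $j$ shows that $Du_j=u_{j-1}$. The {\bf series product} on $K[x]$ is ordinary multiplication, and the {\bf parallel product} is
$$g\pll h:=U(Dg\cdot Dh)+t^{-1}g_0h_0.$$
It is commutative and associative, since $g\mapsto (Dg,\,t^{-1}g_0)$ identifies it with the multiplication in $K[x]\times K$.

We need two ways of measuring an element of $K[x]$. The {\bf height} of $g$ is $\hgt g:=\max_j\,(2\deg g_j+j)$, with $\hgt 0=-\infty$. Lemma \ref{product} implies that
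\begin{align}\label{eq-height}
\hgt(gh)\leq \hgt g+\hgt h\qquad\text{and}\qquad \hgt(g\pll h)\leq \hgt g+\hgt h-1.
\end{align}
If $h\in K$, then $g\pll h=t^{-1}g_0h$ lies in $K$ and has height at most $\hgt g+\hgt h-2$.

Next, let $g\mapsto \bar g$ be the ring involution of $K[x]$ that sends $t$ to $t^{-1}$ and $x-1$ to $t^{-1}(x-1)$. We say that $g$ is {\bf $d$-symmetric} if $t^d\bar g=g$. The recurrence shows that $u_j$ is $j$-symmetric. Hence $\sum_j\kappa_ju_j$ is $d$-symmetric if and only if each $\kappa_j\in K$ is $(d-j)$-symmetric. Let $\eps:K[x]\to K$ be evaluation at $x=-t$. This homomorphism commutes with the involution. The recurrence gives $\eps(o_j)=(-t)^j$, so that
\begin{align}\label{eq-eps}
\eps(g)=g_0-t\,\eps(Dg).
\end{align}

\begin{lemma}\label{symmetry}
Suppose that $g$ is $d$-symmetric and $h$ is $e$-symmetric.
\begin{enumerate}[\rm (i)]
\item The elements $gh$, $Dg$, and $g_0+g_1$ are $(d+e)$-, $(d-1)$-, and $d$-symmetric, respectively.
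\item If $\eps(g)=0$, then $t^{-1}g_0$ is $(d-1)$-symmetric. If $g\in K$, then $t^{-1}g_0$ is $(d-2)$-symmetric.
\item If $\eps(g)=\eps(h)=0$, then $\eps(g\pll h)=0$ and $g\pll h$ is $(d+e-1)$-symmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), expand $g$ in the basis $u_j$, and note that $g_0+g_1$ is the coefficient of $u_0$. The first half of (ii) follows from (i), since Equation \eqref{eq-eps} gives $t^{-1}g_0=\eps(Dg)$. The second half is clear.

For (iii), let $k=g\pll h=\sum_j\kappa_ju_j$. We have $Dk=Dg\cdot Dh$ and $k_0=t^{-1}g_0h_0=t\,\eps(Dk)$, so $\eps(k)=0$ by Equation \eqref{eq-eps}. Since $Dk=\sum_{j\geq 1}\kappa_ju_{j-1}$ is $(d+e-2)$-symmetric, the element $k':=\sum_{j\geq 1}\kappa_ju_j$ is $(d+e-1)$-symmetric. The same is then true of $k=k'-\eps(k')$.
\end{proof}

Let $A$ be a network with edge set $E(A)$, and let $X\subset E(A)$. Define $g(A,X)\in K[x]$ by placing $1$ on each leaf in $X$, placing $x$ on each other leaf, and taking the series or parallel product at each internal node. We abbreviate $g(A,\emptyset)$ to $g(A)$. Define $z(A,X)$ in the same way, with $x+t$ in place of $x$. Since both products are bilinear, we have
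\begin{align}\label{eq-z}
z(A,X)=\sum_{X\subset Y\subset E(A)}t^{|Y\setminus X|}\,g(A,Y).
\end{align}
For any subset $X$ of the ground set of $\hat A$, let $\nu(X):=|X|-\rk X$ be its nullity, and put
$$d(X):=\rk\hat A-|X|-\nu(X).$$
We say that $X\subset E(A)$ is {\bf connecting} if it contains a path between the terminals.

\begin{lemma}\label{induction}
For any $X\subset E(A)$, the element $z(A,X)$ is $d(X)$-symmetric, and $\hgt g(A,X)\leq d(X)$. Moreover, the following statements hold.
\begin{enumerate}[\rm (i)]
\item If $X$ is not connecting, then $\eps(z(A,X))=0$.
\item If $X$ is connecting, then $g(A,X)$ and $z(A,X)$ lie in $K$. In this case $g(A,X)=t^{-\nu(X)}$ if $X=E(A)$, and $\hgt g(A,X)\leq d(X)-1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $A$. For a single edge, the triple $(g,z,d)$ is either $(x,\,x+t,\,1)$ or $(1,1,0)$, and $x+t=1+t+u_1$ is $1$-symmetric. Otherwise, let $A_1$ and $A_2$ be the two branches of $A$, let $X_i=X\cap E(A_i)$, and let $d_i$ be the value of $d(X_i)$ computed in $A_i$.

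Suppose that the root is a series node. Then $\nu$ is additive, $d(X)=d_1+d_2$, and $X$ is connecting if and only if both $X_1$ and $X_2$ are. All of the assertions follow from \eqref{eq-height} and Lemma \ref{symmetry}(i).

Now suppose that the root is a parallel node. If neither $X_i$ is connecting, then neither is $X$, and $d(X)=d_1+d_2-1$. Here we apply \eqref{eq-height} and Lemma \ref{symmetry}(iii). Otherwise $X$ is connecting, and we may assume that $X_2$ is connecting. Then
$$g(A,X)=t^{-1}g(A_1,X_1)_0\;g(A_2,X_2)\qquad\text{and}\qquad z(A,X)=t^{-1}z(A_1,X_1)_0\;z(A_2,X_2)$$
both lie in $K$, and $\hgt g(A,X)\leq d_1+d_2-2$.

If $X_1$ is not connecting, then $X\neq E(A)$ and $d(X)=d_1+d_2-1$, and the first half of Lemma \ref{symmetry}(ii) completes the step. If $X_1$ is connecting, then $\nu(X)=\nu(X_1)+\nu(X_2)+1$ and $d(X)=d_1+d_2-2$. The symmetry of $z(A,X)$ now comes from the second half of Lemma \ref{symmetry}(ii), and the claims about $g(A,X)$ come from statement (ii) for $A_1$ and $A_2$.
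\end{proof}

This is all that we need in order to identify the first two coefficients of $g(A)$.

\begin{proposition}\label{state}
For any network $A$, we have $g(A)_1=P_{\hat A}(t)$ and $t^{-1}g(A)_0=P_{\hat A/*}(t)$.
\end{proposition}

\begin{proof}
Let $\hat E=E(A)\cup\{*\}$. Consider the following conditions on a function $\pi$ from subsets of $\hat E$ to $K$.
\begin{enumerate}[(a)]
\item $\pi(\hat E)=t^{-\nu(\hat E)}$.
\item $2\deg\pi(H)<d(H)$ for all $H\neq\hat E$.
\item $\sum_{H'\supset H}t^{|H'\setminus H|}\,\pi(H')$ is $d(H)$-symmetric for all $H$.
\end{enumerate}
A $d$-symmetric Laurent polynomial of degree less than $d/2$ is zero. By downward induction on $H$, at most one function satisfies these conditions. The function $H\mapsto t^{-\nu(H)}P_{\hat A/H}(t)$ does satisfy them, because $d(H)=\rk(\hat A/H)-2\nu(H)$ and the sum in (c) equals $t^{-\nu(H)}Z_{\hat A/H}(t)$.

It remains to verify the same conditions for the function given by
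$$\pi(X):=g(A,X)_1\qquad\text{and}\qquad \pi(X\cup\{*\}):=t^{-1}g(A,X)_0$$
for $X\subset E(A)$. Note that $d(X\cup\{*\})$ equals $d(X)-2$ if $X$ is connecting, and equals $d(X)-1$ if it is not. Conditions (a) and (b) now follow from the statements about $g(A,X)$ in Lemma \ref{induction}. By Equation \eqref{eq-z}, the sum in (c) equals $z(A,X)_0+z(A,X)_1$ when $H=X$, and it equals $t^{-1}z(A,X)_0$ when $H=X\cup\{*\}$. These have the required symmetry by Lemma \ref{induction} and Lemma \ref{symmetry}(i,ii). The proposition is obtained by taking $H=\emptyset$ and $H=\{*\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sp}.]
By Lemma \ref{product}, the coefficient of $o_c$ in $o_ao_b$ is $t^{\lfloor (a+b-c)/2\rfloor}$ when the labels $(a,b,c)$ are allowed at a series node, and is zero otherwise. Likewise, the coefficient of $o_c$ in $o_a\pll o_b$ is $t^{\lfloor (a+b-c-1)/2\rfloor}$ when they are allowed at a parallel node, and is zero otherwise. Expanding $g(A)$ one node at a time, we find that $g(A)_1$ is the weight enumerator of the labelings of $A$. Now apply Proposition \ref{state}.
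\end{proof}

\section{A partition of the base polytope of \boldmath{$M(\Gamma)$}}\label{sec-partition}

We now relate an arbitrary system $\Gamma$ to its search forests. Given $p\in[0,1]^V$, a {\bf $p$-flow} is a non-negative function on the edges of $\Gamma$ whose sum is $1$ at each equation and is $1-p_v$ at each variable $v$. For a set $H$ of edges, let $B(H)$ be the set of points $p$ that admit a $p$-flow supported on $H$. The matching polytope of a bipartite graph is integral, so $B(H)$ is the base polytope of $M(H)$ if $H$ contains a matching that covers $S$, and is empty otherwise.

Let $F$ be a search forest, and let $R(F)$ be the set of edges that join an equation to its parent. These are exactly the edges that were examined from a variable and kept. Since $F$ has no cycles, each $p\in B(F)$ has a unique $p$-flow supported on $F$, and this flow is an affine function of $p$. Let $B^\circ(F)$ be the set of points of $B(F)$ whose flow is positive on every edge of $R(F)$.

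\begin{lemma}\label{partition}
The polytope $B(\Gamma)$ is the disjoint union of the sets $B^\circ(F)$, where $F$ ranges over the search forests of $\Gamma$.
\end{lemma}

\begin{proof}
Fix $p\in B(\Gamma)$. At any moment of a search, call a $p$-flow {\bf current} if it vanishes on all edges discarded so far. Consider the search governed by the following rule:
\begin{itemize}
\item[($\dagger$)] an edge examined from a variable is discarded if and only if some current flow vanishes on it.
\end{itemize}
Under this rule a current flow always exists. Moreover, once an edge has been kept from a variable, it is positive in every current flow from then on.

We claim that this search does not fail. Suppose that we examine an edge $\ell$ from a vertex $w$, and that its other endpoint $w'$ has been visited. A vertex whose visit is finished has no unexamined edges, so $w'$ is an ancestor of $w$. Thus $\ell$ closes a cycle, which we orient down the tree from $w'$ to $w$ and back along $\ell$. Let $C^-$ be the set of edges of this cycle that point from a variable to an equation, and let $C^+$ be the set of its other edges. None of these edges has been discarded.

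Starting from a current flow, subtract $\theta$ on $C^-$ and add $\theta$ on $C^+$, where $\theta$ is the minimum of the flow on $C^-$. The result is a current flow that vanishes on some edge of $C^-$. The tree edges in $C^-$ were kept from variables, so this edge must be $\ell$. Hence $w$ is a variable and $\ell$ is discarded, which proves the claim.

At the end of the search, every edge has been examined, so a current flow is supported on the set $F$ of kept edges. Every equation therefore meets $F$ and has been visited. Thus $F$ is a search forest, and $p\in B^\circ(F)$.

Conversely, let $F$ be any search forest with $p\in B^\circ(F)$, and let $f$ be the $p$-flow on $F$. We will show that the search that produces $F$ obeys ($\dagger$), which proves that $F$ is unique. The flow $f$ justifies every discarded edge. Now let $\ell\in R(F)$ join an equation $s$ to its parent, and let $X$ consist of $s$ and its descendants.

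Consider an edge other than $\ell$ from an equation $s'\in X$ to a variable outside $X$. It is not in $F$, so it was examined from its variable end and discarded. This happened before the visit to $s'$ was finished. But during the visit to $s$, edges are examined only from vertices of $X$. The edge was therefore discarded before $\ell$ was examined. It follows that any flow $f'$ that is current when $\ell$ is examined satisfies
$$f'(\ell)\;\geq\; |X\cap S|-\sum_{v\in X\cap V}(1-p_v)\;=\;f(\ell)\;>\;0,$$
so ($\dagger$) keeps $\ell$.
\end{proof}

Applying inclusion-exclusion to the conditions that define $B^\circ(F)$, we obtain the following identity of indicator functions.

\begin{proposition}\label{indicator}
For any system $\Gamma$, we have
$$\mathbf{1}_{B(\Gamma)}=\sum_F\;\sum_{J\subset R(F)}(-1)^{|J|}\,\mathbf{1}_{B(F\setminus J)},$$
where $F$ ranges over the search forests of $\Gamma$.
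\end{proposition}

\section{Proofs of Theorem \ref{main} and Corollary \ref{monotone}}\label{sec-main}

We will use the theorem of Ardila and Sanchez \cite[Section 8]{AS} that the Kazhdan--Lusztig polynomial is valuative. It says that, if $M_1,\ldots,M_m$ are matroids on a common ground set and the indicator functions of their base polytopes satisfy a linear relation with integer coefficients, then the polynomials $P_{M_1}(t),\ldots,P_{M_m}(t)$ satisfy the same relation. Here, as always, a matroid with a loop has polynomial zero. Proposition \ref{indicator} therefore gives
\begin{align}\label{eq-sum}
P_{M(\Gamma)}(t)=\sum_F P^\circ_F(t),\qquad\text{where}\quad P^\circ_F(t):=\sum_{J\subset R(F)}(-1)^{|J|}P_{M(F\setminus J)}(t)
\end{align}
and terms with $B(F\setminus J)=\emptyset$ are omitted. Our task is to show that $P_F^\circ(t)$ enumerates the labelings of $F$.

Let $T$ be a rooted tree of variables and equations in which every equation has a child. The root may be of either kind. We attach a network $A_w$ to each vertex $w$ of $T$, working upward from the leaves. For a variable $v$, let $A_v$ be the parallel composition of a single edge $v$ with the networks of the children of $v$. For an equation $s$, let $A_s$ be the series composition of the networks of its children. Since $Dx=1$ and $x_0=0$, we have
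\begin{align}\label{eq-closed}
g(A_v)=U\prod_{s\text{ child of }v}Dg(A_s)\qquad\text{and}\qquad g(A_s)=\prod_{v\text{ child of }s}g(A_v).
\end{align}

\begin{lemma}\label{trees}
The matroid $M(T)$ is series-parallel. If the root $w$ of $T$ is a variable, then $P_{M(T)}(t)=g(A_w)_1$. If it is an equation, then $P_{M(T)}(t)=t^{-1}g(A_w)_0$.
\end{lemma}

\begin{proof}
Let $G$ be the graph described by $A_w$, with its terminals identified if $w$ is an equation. The edges of $G$ are the variables of $T$, and the nullity of $G$ is the number of equations of $T$. The neighbors of each equation form a cycle in $G$. The signed incidence vectors of these cycles are the rows of a matrix whose support is $T$.

A forest has at most one perfect matching, so a maximal minor of this matrix is nonzero if and only if its columns can be matched with the equations. Matching each equation with one of its children shows that the rows are independent, so they form a basis of the cycle space of $G$. The column matroid is therefore dual both to $M(T)$ and to the cycle matroid of $G$, and these two matroids coincide.

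If $w$ is a variable, then $\hat A_w$ is obtained from $M(T)$ by adding an element parallel to $w$. If $w$ is an equation, then $M(T)=\hat A_w/*$. The lemma now follows from Proposition \ref{state}.
\end{proof}

The next result is the heart of the proof. It shows that the alternating sum defining $P_F^\circ(t)$ cancels exactly the functions that violate (L2).

\begin{proposition}\label{half-open}
For any search forest $F$, we have $P^\circ_F(t)=\sum_c t^{\wt(c)}$, where $c$ ranges over the labelings of $F$.
\end{proposition}

\begin{proof}
Suppose first that some equation $s$ has no children. Then $a(s)=-1$, so $F$ has no labelings. On the other hand, whenever $M(F\setminus J)$ is defined, the parent of $s$ is matched with $s$ in every matching that covers $S$, and is therefore a loop. Thus both sides are zero.

From now on, assume that every equation has a child. This remains true in each forest $F\setminus J$, so Lemma \ref{trees} applies to all of its components. For a vertex $w$, let $F_w$ be the tree formed by $w$ and its descendants. Given a set $J\subset R(F)$ of edges of $F_w$, let $A^J_w$ be the network attached to $w$ in its component of $F_w\setminus J$. Define
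$$\phi(w):=\sum_J(-1)^{|J|}\,g(A_w^J)\prod_T P_{M(T)}(t),$$
where $T$ ranges over the components of $F_w\setminus J$ that do not contain $w$. By multiplicativity and Lemma \ref{trees}, the polynomial $P_F^\circ(t)$ is the product of $\phi(\rho)_1$ over the roots $\rho$ of $F$.

No edge from an equation to one of its children lies in $R(F)$. An edge from a variable to a child $s$ may or may not belong to $J$, and if it does, then $s$ becomes the root of a separate component. Equation \eqref{eq-closed} and Lemma \ref{trees} therefore give
\begin{align}\label{eq-phi}
\phi(s)=\prod_{v\text{ child of }s}\phi(v)\qquad\text{and}\qquad\phi(v)=U\prod_{s\text{ child of }v}\psi(s),
\end{align}
where $\psi(s):=D\phi(s)-t^{-1}\phi(s)_0$.

Let $L(w)$ be the set of functions $c$ on the proper descendants of $w$ that satisfy (L1) and (L2) at each of those descendants and have $a(w)\geq 0$. Define $\wt(c)$ by summing over the same vertices. We will prove, by induction from the leaves, that
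\begin{align}\label{eq-claim}
\phi(v)=\sum_{c\in L(v)}t^{\wt(c)}\,o_{a(v)}\qquad\text{and}\qquad\psi(s)=\sum_{c\in L(s)}t^{\wt(c)}\,o_{a(s)}
\end{align}
for every variable $v$ and every equation $s$.

To expand one of the products in \eqref{eq-phi}, we multiply its factors from left to right using Lemma \ref{product}. If the partial product before the child $w$ contributes the term $o_{b(w)}$, and $w$ contributes the term $o_{a(w)}$, then the next partial product receives the term $t^{\lfloor(a(w)+b(w)-c(w))/2\rfloor}o_{c(w)}$ for each $c(w)$ allowed by (L1). For a variable $v$, the full product is thus a sum of terms $t^{\wt(c)}o_{\out(v)}$, and applying $U$ gives \eqref{eq-claim}.

For an equation $s$ with last child $v$, the same expansion gives
$$\phi(s)=\sum_c t^{\wt(c)}\,o_{c(v)},$$
where $c$ satisfies (L1) at all proper descendants of $s$, and satisfies (L2) at all of them except possibly $v$. The terms with $c(v)\geq 1$ make up $D\phi(s)$, and the terms with $c(v)=0$ make up $\phi(s)_0$.

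If $c(v)=0$, then (L1) forces $b(v)=a(v)$, and this number is at least $1$ because $v$ is a variable. Changing $c(v)$ from $0$ to $1$ therefore preserves (L1), and it lowers the weight by exactly $1$. This is a bijection from the functions with $c(v)=0$ to the functions that violate (L2) at $v$. Since $Do_1=1$, subtracting $t^{-1}\phi(s)_0$ from $D\phi(s)$ removes precisely the terms that violate (L2) at $v$. This proves \eqref{eq-claim} for $s$.

Finally, for a root $\rho$, taking the coefficient of $o_1$ in $\phi(\rho)$ imposes the condition $a(\rho)=1$, which is (L3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.]
Combine Equation \eqref{eq-sum} with Proposition \ref{half-open}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{monotone}.]
It is enough to treat the case where $\Gamma'$ is obtained by deleting one edge $\{v,s\}$. Choose the orders so that $v$ is the smallest variable and $s$ is the smallest equation. Every search of $\Gamma$ begins by examining this edge, and the searches that discard it are exactly the searches of $\Gamma'$. By Theorem \ref{main}, the difference of the two polynomials enumerates the labeled search forests that contain $\{v,s\}$.
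\end{proof}

\section{Proofs of Theorem \ref{gammoid} and Corollary \ref{Z}}\label{sec-gammoid}

For a matroid $N$ of odd rank $2k+1$, let $\tau(N)$ be the coefficient of $t^k$ in $P_N(t)$. This invariant vanishes when $N$ is disconnected. Indeed, either $N$ has a loop, or $P_N(t)$ is a product of two polynomials whose degrees add up to at most $(\rk N-2)/2$. Recall also that a matroid on $E$ is connected if and only if its base polytope has dimension $|E|-1$.

\begin{proof}[Proof of Theorem \ref{gammoid}.]
We first check that $M(F)|E$ is series-parallel when $F$ is essential. Give each equation of $F$ a new variable as a child. By Lemma \ref{trees}, the resulting matroid is a direct sum of series-parallel matroids, and $M(F)$ is obtained from it by contracting the new variables. Thus $M(F)|E$ is a connected minor of a series-parallel matroid, and hence is series-parallel \cite{Bry}.

For a set $H$ of edges, let $B_E(H)$ be the intersection of $B(H)$ with the subspace on which $p_v=0$ for all $v\notin E$. This is the base polytope of $M(H)|E$ if $H$ has a matching that covers $S\cup(V\setminus E)$, and it is empty otherwise. Restricting Proposition \ref{indicator} to this subspace and using valuativity, we obtain
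\begin{align}\label{eq-tau}
\tau(M)=\sum_F\;\sum_{J\subset R(F)}(-1)^{|J|}\,\tau\big(M(F\setminus J)|E\big),
\end{align}
where terms with empty polytopes are again omitted.

Fix $F$. Each polytope $B_E(F\setminus J)$ is a face of $B_E(F)$, and it contributes only if it has dimension $|E|-1$. The inner sum therefore vanishes unless $B_E(F)$ is nonempty and $M(F)|E$ is connected. Assume that this is the case, and let $R_0$ be the set of edges of $R(F)$ on which the flow is identically zero over $B_E(F)$. These are the edges of $R(F)$ that lie in no matching of $F$ covering $S\cup(V\setminus E)$.

The face $B_E(F\setminus J)$ is all of $B_E(F)$ if $J\subset R_0$, and it has smaller dimension otherwise. Hence the inner sum equals $\tau(M(F)|E)$ if $R_0=\emptyset$, and equals zero if not. We conclude that $\tau(M)$ is the sum of $\tau(M(F)|E)$ over the essential search forests, and Theorem \ref{sp} completes the proof.
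\end{proof}

We now define reductions. For each gammoid $N$ of odd rank, fix a presentation and let $\mathcal T(N)$ be the set of pairs counted by Theorem \ref{gammoid}. If $N$ is a single coloop, let $\mathcal T(N)$ be a one-point set. In either case $|\mathcal T(N)|=\tau(N)$.

Let $M$ be a loopless gammoid on a totally ordered set $E$. A {\bf reduction} of $M$ is a chain
$$E=X_0\supsetneq X_1\supsetneq\cdots\supsetneq X_m=\emptyset$$
in which each step is of one of the following two kinds. Here $e:=\max X_{j-1}$ and $N:=M|X_{j-1}$.
\begin{itemize}
\item We have $X_j=X_{j-1}\setminus\{e\}$. Such a step has cost $0$.
\item The element $e$ is not a coloop of $N$ and does not lie in $X_j$, both $X_j$ and $X_j\cup\{e\}$ are flats of $N$, and the gammoid $N':=N/(X_j\cup\{e\})$ has odd rank $2k+1$. Such a step comes with a choice of an element of $\mathcal T(N')$, and it has cost $k+1$.
\end{itemize}
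The {\bf cost} of a reduction is the sum of the costs of its steps.

\begin{proof}[Proof of Corollary \ref{Z}.]
We follow the proof of $\gamma$-positivity in \cite{FMSV}, which rests on the deletion formula of Braden and Vysogorets \cite[Theorem 2.8]{BV}. That formula states that, if $N$ is loopless and $e$ is not a coloop, then
$$Z_N(t)=Z_{N\setminus e}(t)+\sum_X\tau\big(N/(X\cup\{e\})\big)\;t^{(\rk N-\rk X)/2}\,Z_{N|X}(t).$$
The sum is over the flats $X$ not containing $e$ such that $X\cup\{e\}$ is a flat of odd corank. (If $e$ is parallel to another element, the sum is empty and the formula is immediate.) If $e$ is a coloop, then instead $Z_N(t)=(1+t)Z_{N\setminus e}(t)$.

Apply these formulas repeatedly, always to the largest remaining element, and use Theorem \ref{gammoid} to expand each factor of $\tau$. The terms that result are indexed by reductions. A step of positive cost $k+1$ lowers the rank by $2k+2$ and contributes $t^{k+1}$. A step of cost $0$ either preserves the rank and contributes $1$, or lowers the rank by one and contributes $1+t$. A reduction of cost $i$ therefore contributes $t^i(1+t)^{r-2i}$, as claimed.
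\end{proof}

\end{document}
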